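\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Om}{\Omega_{2n+1}^{\langle n \rangle}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

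\title[Abelian quotients and Heegaard splittings]{Abelian quotients of mapping class groups via Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Galatius and Randal-Williams
  which computes the abelianisation of the mapping class group of
  $W_g^{2n} = g(S^n \times S^n)$. We regard $W_g^{2n}$ as a Heegaard
  surface, so that surgery becomes multiplication by the diffeomorphism
  which swaps the factors of $S^n \times S^n$. A null-bordism of a
  homotopy sphere then writes the corresponding mapping class as a word
  in this swap and in diffeomorphisms of handlebodies. The argument is
  the same for even and odd $n$. It uses no homological stability, no
  stable homotopy theory, no signature calculations, and no
  classification of highly connected manifolds.
\end{abstract}
\maketitle

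\section{Introduction}

For $n \geq 1$ let $W_g = W_g^{2n}$ be the connected sum of $g$ copies
of $S^n \times S^n$. Its \emph{mapping class groups}
$$\Gamma_{g,1}^n = \pi_0(\Diff(W_g, D^{2n})) \quad\quad\quad \Gamma_g^n = \pi_0(\Diff^+(W_g))$$
are formed from the diffeomorphisms which are the identity near a
chosen disc, and from all orientation preserving diffeomorphisms,
respectively. Galatius and Randal-Williams \cite{GRW} described the
abelianisation of $\Gamma_{g,1}^n$ by means of the following two
homomorphisms. All homology is taken with integer coefficients.

\begin{construction}
  The group $H = H_n(W_g)$ carries Wall's quadratic form $Q_{W_g}$,
  which is written out in Section \ref{sec:Form}. Put $G_g =
  \Aut(Q_{W_g})$. The action on homology is a homomorphism $\hat f :
  \Gamma_{g,1}^n \to G_g$, and abelianising the target gives
  $$f : \Gamma_{g,1}^n \lra H_1(G_g).$$
\end{construction}

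\begin{construction}
  Let $BO\langle n \rangle \to BO$ be the $n$-connected cover and
  $\Omega_*^{\langle n \rangle}$ its bordism theory. The mapping torus
  of $\varphi \in \Diff(W_g, D^{2n})$ contains $D^{2n} \times S^1$, and
  surgery on this produces an oriented $(n-1)$-connected manifold
  $T'_\varphi$, which has a unique $BO\langle n \rangle$-structure.
  Taking its bordism class defines a homomorphism
  $$t : \Gamma_{g,1}^n \lra \Om.$$
\end{construction}

Our purpose is to give a simple proof of the following result. With $g
\geq 5$ in place of $g \geq 3$ it is the main theorem of \cite{GRW}.
Lower genera were first treated by Krannich \cite{Krannich}.

\begin{theorem}\label{thm:Main}
  Let $n \geq 1$ and $g \geq 0$, with $g \geq 2$ if $n=2$. Then
  $$t \oplus f : \Gamma_{g,1}^n \lra \Om \oplus H_1(G_g)$$
  is surjective. If $n \neq 2$ and $g \geq 3$ then it is the
  abelianisation, and
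  $$H_1(G_g) \cong \begin{cases}
    (\bZ/2)^2 & \text{$n$ even}\\
    0 & \text{$n=1$, $3$ or $7$}\\
    \bZ/4 & \text{otherwise}.
  \end{cases}$$
\end{theorem}

\subsection{The method}

For $n \geq 3$, a mapping class $\theta$ supported in a disc
corresponds to a homotopy $(2n+1)$-sphere $\Sigma_\theta$. The
difficulty in Theorem \ref{thm:Main} is to show that $\theta$ is a
product of commutators whenever $\Sigma_\theta$ bounds an $n$-connected
manifold $X$. In \cite{GRW} this comes from homological stability for
$B\Diff(W_g, D^{2n})$ and the identification of its stable homology.
In \cite{Krannich} it comes from Wall's classification of the manifolds
$X$, with separate arguments for the two parities of $n$.

We shall instead read off a formula for $\theta$ from the handles of
$X$. Gluing two handlebodies along a mapping class $\varphi$ gives a
$(2n+1)$-manifold $M(\varphi)$. As long as $H_n(M(\varphi))$ is cyclic,
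this manifold determines $\varphi$ up to diffeomorphisms of the
handlebodies, and any surgery on an $n$-sphere in it multiplies
$\varphi$ by such a diffeomorphism and by a swap of the factors of one
$S^n \times S^n$ (Section \ref{sec:Heegaard}). Diffeomorphisms of a
handlebody contribute only a reflection to the abelianisation (Section
\ref{sec:Handlebody}). Finally, a tridiagonal basis for the
intersection form of $X$ gives a sequence of surgeries from $S^{2n+1}$
to $\Sigma_\theta$ along which $H_n$ stays cyclic (Section
\ref{sec:Spheres}). So in the abelianisation $\theta$ lies in the
subgroup generated by the swap and the reflection, and on this subgroup
$f$ is injective.

In Section \ref{sec:Relation} we compare this with the earlier proofs
and record where the ideas we use come from.

\subsection{The theorems of Smale and Kreck}

For $n \geq 3$ we use general position, surgery below the middle
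dimension \cite[Chapter 1]{WallBook}, the functional equation of the
theta function, and the following two classical theorems. For the first
see \cite{Smale61, Smale62} and \cite[Theorems 7.6 and 9.1]{MilnorH}.

\begin{theorem}[Smale]\label{thm:Smale}
  Let $n \geq 3$.
  \begin{enumerate}[(i)]
  \item\label{it:S1} A simply-connected cobordism $C$ of dimension at
    least $6$ between closed simply-connected manifolds $\partial_0 C$
    and $\partial_1 C$ is a product if $H_*(C, \partial_0 C)=0$.
  \item\label{it:S2} If $X^{2n+2}$ is compact and $n$-connected and
    $\partial X$ is a homotopy sphere, then $H_{n+1}(X)$ is free, and
    $X$ is obtained from a disc by attaching $(n+1)$-handles which
    represent any prescribed basis.
  \item\label{it:S3} A closed $(n-1)$-connected $(2n+1)$-manifold has,
    for some $g$, a decomposition with one $0$-handle, $g$ $n$-handles,
    $g$ $(n+1)$-handles and one $(2n+1)$-handle.
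  \end{enumerate}
\end{theorem}

By Smale and Cerf \cite{Cerf}, for $n \geq 3$ the clutching
construction $\theta \mapsto \Sigma_\theta$ identifies $\Theta =
\Gamma_{0,1}^n$ with the group of oriented homotopy $(2n+1)$-spheres.
Extension by the identity maps $\Theta$ to $\cI = \Ker(\hat f)$. The
next theorem is from \cite[Theorem 2, Proposition 3, Lemmas 3 and
4]{Kreck}; see also \cite[Section 1]{Krannich}.

\begin{theorem}[Kreck]\label{thm:Kreck}
  Let $n \geq 3$. Then $\Gamma_{g,1}^n \to \Gamma_g^n$ is an
  isomorphism, $\hat f$ is surjective, and there is an exact sequence
  $$1 \lra \Theta \lra \cI \overset{\chi}\lra \Hom(H, S\pi_n) \lra 1,$$
  where $S\pi_n$ is the image of $\pi_n(SO(n)) \to \pi_n(SO(n+1))$.
\end{theorem}

The element $\chi(\varphi)(x)$ is defined by the derivative of
$\varphi$ along a sphere representing $x$, so
$\chi(\psi\varphi\psi^{-1}) = \chi(\varphi) \circ \psi_*^{-1}$ for all
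$\psi \in \Gamma_{g,1}^n$. In particular $\Theta$ is normal in
$\Gamma_{g,1}^n$. We will not need to know the abelian group $S\pi_n$,
nor anything about the extension problems which this theorem leaves
open.

\section{Automorphisms of Wall's form}\label{sec:Form}

Let $a_i = [S^n \times *]$ and $b_i = [* \times S^n]$ be the classes in
the $i$th summand of $W_g$, and write $(x,y)$ for $\sum (x_i a_i + y_i
b_i) \in H$. Put $\epsilon = (-1)^n$, and let $\Lambda \subset \bZ$ be
$0$ for $n$ even, $\bZ$ for $n=1,3,7$, and $2\bZ$ otherwise. The form
$Q_{W_g}$ of \cite{Wall62} consists of the intersection form $\lambda$
and its refinement $\alpha$, which are given by
$$\lambda((x,y),(x',y')) = x \cdot y' + \epsilon\, y \cdot x', \quad\quad \alpha(x,y) = x \cdot y \in \bZ/\Lambda.$$
Let $L \subset H$ be the span of the $b_i$, and $P \leq G_g$ be its
stabiliser. This contains
\begin{equation}\label{eq:P}
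  (x,y) \longmapsto (Ax, A^{-T}y) \quad\text{ and }\quad (x,y) \longmapsto (x, y + Bx)
\end{equation}
for all $A \in \GL_g(\bZ)$ and all integer matrices $B = -\epsilon B^T$
with diagonal entries in $\Lambda$.

Choose a reflection $r$ of $\bR^{n+1}$, and define orientation
preserving diffeomorphisms of $S^n \times S^n$, the \emph{swap} and the
\emph{reflection}, by
$$\sigma(u,v) = (r^n v, u), \quad\quad \rho(u,v) = (ru, rv).$$
They commute and satisfy $\rho^2 = 1$ and $\sigma^2 = \rho^n$. Hence
the group $F = \langle \sigma, \rho \rangle$ is $(\bZ/2)^2$ for $n$
even and $\bZ/4$ for $n$ odd. Letting them act on the $i$th summand of
$H$ gives elements $\sigma_i, \rho_i \in G_g$, which replace $(x_i,
y_i)$ by $(\epsilon y_i, x_i)$ and by $(-x_i, -y_i)$ respectively.

\begin{lemma}\label{lem:Euclid}
  The group $G_g$ is generated by $P$ and $\sigma_1, \ldots, \sigma_g$.
\end{lemma}
\begin{proof}
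  We use induction on $g$, the case $g=0$ being trivial. Let $G'$ be
  the subgroup they generate and let $\gamma \in G_g$. In the
  $G'$-orbit of $\gamma(b_g)$ choose a vector $(x,y)$ for which $m =
  \gcd(x_1, \ldots, x_g) \geq 0$ is least. This vector is primitive and
  $\alpha(x,y)=0$.

  Suppose that $m>0$. By \eqref{eq:P} we may assume that $x = (m, 0,
  \ldots, 0)$ and $0 \leq y_i < m$ for $i \geq 2$. These $y_i$ must
  vanish, as otherwise $\sigma_i$ would decrease $m$. So $m$ and $y_1$
  are coprime and $m y_1 \in \Lambda$, and we are free to change $y_1$
  by $m\Lambda$. We can therefore arrange that $|y_1| < m$: if
  $\Lambda=0$ then $y_1=0$, if $\Lambda = \bZ$ it is clear, and if
  $\Lambda = 2\bZ$ we can make $|y_1| \leq m$, while $y_1$ and $m$ have
  opposite parity. Now $\sigma_1$ decreases $m$, a contradiction.

  Thus $x=0$, and by \eqref{eq:P} the orbit contains $b_g$. So we may
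  assume that $\gamma$ fixes $b_g$. It then acts on $b_g^\perp/b_g$ as
  an element of $G_{g-1}$, and by induction we may assume that this
  action is trivial. In that case $\gamma$ preserves $L$.
\end{proof}

\begin{lemma}\label{lem:Detect}
  If $n \neq 1,3,7$ and $g \geq 1$, the action of $F$ on the first
  summand gives an injection $F \to H_1(G_g)$.
\end{lemma}
\begin{proof}
  For $n$ even $G_g$ lies in $O_{g,g}(\bR)$. This deformation retracts
  to $O(g) \times O(g)$, whose factors act on the spans of the $a_i +
  b_i$ and of the $a_i - b_i$. The homomorphism $G_g \to
  \pi_0(O_{g,g}(\bR)) = \{\pm 1\}^2$ sends $\sigma_1$ to $(1,-1)$ and
  $\rho_1$ to $(-1,-1)$.

  For $n$ odd it suffices to detect $\rho_1$, as $\rho$ is the element
  of order two in $F \cong \bZ/4$. Here $G_g \leq \Sp_{2g}(\bZ)$ is the
  theta group. The function $\vartheta(Z) = \sum_{v \in \bZ^g} \exp(\pi
  i\, v^T Z v)$ on the Siegel upper half space satisfies
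  $$\vartheta(\gamma Z)^2 = \kappa(\gamma) \det(CZ+D)\, \vartheta(Z)^2
  \quad \text{ for } \gamma = \left(\begin{smallmatrix} A & B \\ C & D \end{smallmatrix}\right) \in G_g,$$
  with constants $\kappa(\gamma) \in \bC^\times$ \cite[Section
  II.5]{Mumford}. Since $\det(CZ+D)$ is a cocycle, $\kappa$ is a
  homomorphism. For $\rho_1$ we have $B=C=0$ and $A = D =
  \mathrm{diag}(-1,1,\ldots,1)$, so $\vartheta(\rho_1 Z) =
  \vartheta(Z)$ and $\kappa(\rho_1) = -1$.
\end{proof}

\section{Low-dimensional cases}\label{sec:Low}

For $n \leq 2$ Theorem \ref{thm:Main} is a combination of known
results, just as in \cite{GRW}.

\subsection{$\mathbf{n=1}$} We have $\Omega_3^{\langle 1 \rangle} =
\Omega_3^{SO} = 0$. The group $\Gamma_{g,1}^1$ surjects onto $G_g =
\Sp_{2g}(\bZ)$ for every $g$, and is perfect for $g \geq 3$
\cite[Theorems 6.4 and 5.2]{FM}. This gives all the assertions.

\subsection{$\mathbf{n=2}$} Only surjectivity is asserted, and
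$\Omega_5^{\langle 2 \rangle} = \Omega_5^{\mathrm{Spin}} = 0$
\cite{MilnorSpin}. If $N$ is a closed simply-connected $4$-manifold
with indefinite intersection form, then every automorphism of the form
of $N \# (S^2 \times S^2)$ is induced by a diffeomorphism \cite[Theorem
2]{Wall4}. This may be isotoped to fix a disc. Taking $N = W_{g-1}$
shows that $\hat f$ is onto for $g \geq 2$.

\section{Heegaard splittings}\label{sec:Heegaard}

For the rest of the proof $n \geq 3$, and we write $\Gamma$ for
$\Gamma_{g,1}^n \cong \Gamma_g^n$. All diffeomorphisms and codimension
zero embeddings preserve orientation. Implanting $F \to \Gamma_1^n
\cong \Gamma_{1,1}^n$ in the $i$th summand of $W_g$ gives a
homomorphism $F \to \Gamma$, and we again write $\sigma_i$ and $\rho_i$
for the images of $\sigma$ and $\rho$. As the summands can be permuted
by diffeomorphisms, the $\sigma_i$ are all conjugate.

The connected sum of $g$ copies of $S^{2n+1} = (S^n \times D^{n+1})
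\cup (D^{n+1} \times S^n)$ is a splitting of $S^{2n+1}$ along $W_g$
into two handlebodies
$$V = \natural^g (S^n \times D^{n+1}), \quad\quad V' = \natural^g (D^{n+1} \times S^n).$$
They are regular neighbourhoods of $n$-dimensional \emph{spines} $K$
and $K'$, each made of $g$ \emph{core} spheres joined by arcs. We have
$H_n(V) = H/L$ and $H_n(V') = H/L'$, where $L'$ is the span of the
$a_i$. Let $\cH, \cH' \leq \Gamma$ be the subgroups of mapping classes
which extend to diffeomorphisms of $V$ and of $V'$ respectively.

The linear map $\rho$ extends over $S^n \times D^{n+1}$, and $\sigma$
extends to a diffeomorphism $S^n \times D^{n+1} \to D^{n+1} \times
S^n$. The same is then true of any diffeomorphisms isotopic to these,
and the extensions may be taken to be products on a collar, so that
they pass to boundary connected sums. Hence $\rho_i \in \cH$. Also
$\sigma_1 \cdots \sigma_g$ extends to a diffeomorphism $V \to V'$, so
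it conjugates $\cH$ to $\cH'$.

\begin{construction}\label{con:M}
  For $\varphi \in \Gamma$ let $M(\varphi) = V \cup_\varphi V'$, where
  $x \in \partial V$ is glued to $\varphi(x) \in \partial V'$, and let
  $\iota : V \to M(\varphi)$ be the inclusion. This manifold is
  $(n-1)$-connected, $\iota$ is surjective on $H_n$, and
  $H_n(M(\varphi)) \cong H/(\varphi_* L + L')$. It has the following
  properties.
  \begin{enumerate}[(a)]
  \item\label{it:Ma} For $h \in \cH$, an extension of $h$ over $V$ and
    the identity of $V'$ together give a diffeomorphism $M(\varphi h)
    \to M(\varphi)$.
  \item\label{it:Mb} $M(\varphi\sigma_i)$ is the result of surgery on
    $M(\varphi)$ along the $i$th core of $V$, with its standard
    framing. Indeed, this surgery replaces the $i$th summand of $V$ by
    $D^{n+1} \times S^n$, and $\sigma_i$ extends to a diffeomorphism
    from $V$ to the resulting handlebody.
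  \item\label{it:Mc} $M(\theta) \cong \Sigma_\theta$ for $\theta \in
    \Theta$, since it is obtained by cutting $S^{2n+1}$ along a
    $2n$-disc and regluing by $\theta$. (This fixes our orientation
    convention for $\Sigma_\theta$.)
  \end{enumerate}
\end{construction}

The following lemma is the main geometric step.

\begin{lemma}\label{lem:Isotopy}
  Let $j : V \to M(\varphi)$ be an embedding, and suppose that $j_* =
  \iota_* \circ A$ for an automorphism $A$ of $H_n(V)$. Then $j$ is
  isotopic to $\iota \circ h$ for a diffeomorphism $h$ of $V$ with $h_*
  = A$.
\end{lemma}
\begin{proof}
  Write $M = M(\varphi)$. As $n + n < \dim M$, we may assume that
  $j(K)$ misses $K'$. The manifold $M \setminus K'$ is $V$ with an open
  collar attached, so $j$ induces a map
  $$A_0 : H_n(V) = H_n(K) \lra H_n(M \setminus K') = H_n(V)$$
  with $\iota_* A_0 = j_* = \iota_* A$. Thus $A - A_0$ takes values in
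  $\Ker(\iota_*)$, which is generated by the meridians $\partial
  D^{n+1} \times *$ of the cores of $V'$.

  Join a sphere of $j(K)$ to a sphere of $K'$ by an arc which otherwise
  avoids $j(K) \cup K'$, and push a small piece of the first sphere
  along the arc and through the second. This finger move is an isotopy
  of $j$. In $M \setminus K'$ it replaces the first sphere by its
  connected sum with a meridian of the second, with whichever
  orientation we choose, and leaves the other spheres alone. After
  finitely many such moves we have $A_0 = A$.

  Now shrink $j(V)$ towards $j(K)$ until it misses $K'$, and push it
  along the collar into the interior of $V$. As $A$ is invertible, $j :
  V \to V$ is a homology equivalence. The cobordism $C = V \setminus
  \mathrm{int}\, j(V)$ has simply-connected ends, is simply-connected
  by van Kampen's theorem, and has $H_*(C, j(\partial V)) = 0$ by
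  excision. By Theorem \ref{thm:Smale} (\ref{it:S1}) it is a product,
  and stretching $j(V)$ across it deforms $j$ to a diffeomorphism of
  $V$.
\end{proof}

\begin{proposition}\label{prop:Cyclic}
  Suppose that $g \geq 2$ and that $H_n(M(\varphi))$ is cyclic
  (possibly zero).
  \begin{enumerate}[(i)]
  \item\label{it:C1} If $M(\psi) \cong M(\varphi)$ then $\psi \in \cH'
    \varphi \cH$.
  \item\label{it:C2} The result of any surgery on an $n$-sphere in
    $M(\varphi)$ is diffeomorphic to $M(\varphi h \sigma_1)$ for some
    $h \in \cH$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Any two surjections from $\bZ^g$ to a cyclic group $\bZ/m$, $m \geq
  0$, differ by an automorphism of $\bZ^g$: the Euclidean algorithm
  brings a surjection to the form $(c, 0, \ldots, 0)$ with $c$ a
  generator, and two more column operations give $(c,1,0,\ldots,0)$ and
  then $(0,1,0,\ldots,0)$. So Lemma \ref{lem:Isotopy} applies to every
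  embedding $V \to M(\varphi)$ which is surjective on $H_n$.

  For (\ref{it:C1}), apply it to the restriction to $V$ of a
  diffeomorphism $M(\psi) \to M(\varphi)$. By isotopy extension we may
  assume that this diffeomorphism restricts to a diffeomorphism $h$ of
  $V$, and so also to a diffeomorphism $h'$ of $V'$. Compatibility with
  the gluing maps says that $h'\psi = \varphi h$.

  For (\ref{it:C2}), note that every class in $H_n(M(\varphi))$ is
  represented by an embedded sphere in $V$. As $V$ is parallelisable,
  its normal bundle is stably trivial, and hence trivial as it has rank
  $n+1$. By general position we may therefore supplement the given
  surgery datum $S^n \times D^{n+1} \to M(\varphi)$ by $g-1$ further
  such embeddings, all disjoint, one of which represents a generator of
  $H_n(M(\varphi))$. Joining them by thickened arcs gives an embedding
  $j : V \to M(\varphi)$ which is surjective on $H_n$ and takes the
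  first framed core to the given framed sphere. After an isotopy we
  have $j = \iota \circ h$. By Construction \ref{con:M} (\ref{it:Ma})
  our surgery is then surgery on the first core of $V \subset M(\varphi
  h)$, and by (\ref{it:Mb}) its result is $M(\varphi h \sigma_1)$.
\end{proof}

\begin{corollary}\label{cor:Generation}
  For $g \geq 2$, every element of $\Gamma$ has the form $\theta w$,
  where $\theta \in \Theta$ and $w$ is a product of elements of $\cH
  \cup \{\sigma_1, \ldots, \sigma_g\}$.
\end{corollary}
\begin{proof}
  As $\Theta$ is normal and the $\sigma_i$ have finite order, the
  elements of this form make up a subgroup, and it contains $\cH'$. By
  Lemma \ref{lem:Euclid} and the surjectivity of $\hat f$, it suffices
  to show that it contains every $\varphi$ with $\varphi_* L = L$. For
  such a $\varphi$ we have $H_n(M(\varphi)) = H/(L+L') = 0$, so
  $M(\varphi)$ is a homotopy sphere $\Sigma_\theta \cong M(\theta)$.
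  Then $\varphi \in \cH' \theta \cH$ by Proposition \ref{prop:Cyclic}
  (\ref{it:C1}).
\end{proof}

\section{The handlebody group}\label{sec:Handlebody}

To find the abelianisation of $\cH$ we do not need to determine this
group. It is enough to embed its pieces in suitable modules, because of
the following observation.

\begin{lemma}\label{lem:Kill}
  If $g \geq 3$, there is an element $z \in \bZ[\GL(L)]$ of
  augmentation $1$ which annihilates $L$, its dual $L^*$, and $L
  \otimes L$.
\end{lemma}
\begin{proof}
  Let $A \in \SL_3(\bZ)$ be the companion matrix of $x^3 - x - 1$. Its
  three eigenvalues $\xi$ are distinct and have product $1$. So $A$,
  $A^{-T}$ and $A \otimes A$ are diagonalisable, with eigenvalues of
  the form $\xi$, $\xi^{-1}$ or $\xi^2$. These are respectively roots
  of the three factors of
  $$q(x) = (x^3 - x - 1)(x^3 + x^2 - 1)(x^3 - 2x^2 + x - 1),$$
  so $q$ vanishes on all three matrices, whereas $q(1)=1$.

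  For a three-element subset $I \subset \{1, \ldots, g\}$, let $A_I \in
  \GL(L)$ act by $A$ on the $b_i$ with $i \in I$ and fix the other
  $b_i$. In each of $L$, $L^*$ and $L \otimes L$, the element $q(A_I)$
  kills the standard basis vectors which involve an index in $I$ and
  fixes the rest. Let $z$ be the product of all the $q(A_I)$, in any
  order.
\end{proof}

\begin{proposition}\label{prop:Handlebody}
  For $g \geq 3$ the group $H_1(\cH)$ is generated by $\rho_1$.
\end{proposition}
\begin{proof}
  The group $\cH$ preserves $L$, and the intersection form identifies
  $H_n(V) = H/L$ with $L^*$. The action $\cH \to \GL(L)$ is therefore
  surjective, by Lemma \ref{lem:Isotopy} applied to $j = \iota : V \to
  M(1) = S^{2n+1}$ and arbitrary $A$. Let $\cK$ be its kernel.

  If $\theta \in \cH \cap \Theta$ then $\Sigma_\theta \cong M(\theta)
  \cong M(1)$, so $\theta = 1$. Hence $\chi$ and $h \mapsto h_* - 1$
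  give $\cH$-equivariant injective homomorphisms
  $$\cK \cap \cI \lra \Hom(H, S\pi_n), \quad\quad \cK/(\cK \cap \cI) \lra \Hom(H/L, L) = L \otimes L.$$
  The module $\Hom(H, S\pi_n)$ has the submodule $L \otimes S\pi_n$,
  with quotient $L^* \otimes S\pi_n$. So if we lift the element $z$ of
  Lemma \ref{lem:Kill} to $\bZ[\cH]$, then $z^2$ annihilates both
  targets, and hence both sources.

  An abelian normal subgroup which is annihilated by an element of
  augmentation $1$ dies in the abelianisation, where such an element
  acts as the identity. Applying this twice gives
  $$H_1(\cH) = H_1(\cH/(\cK \cap \cI)) = H_1(\cH/\cK) = H_1(\GL_g(\bZ)).$$
  Since $\SL_g(\bZ)$ is perfect for $g \geq 3$, this group is generated
  by any matrix of determinant $-1$, such as the image of $\rho_1$.
\end{proof}

\section{Homotopy spheres and the mapping torus construction}\label{sec:Spheres}

We first collect some standard facts about $BO\langle n
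\rangle$-structures. The fibre of $BO\langle n \rangle \to BSO$ has
homotopy groups only in degrees $1, \ldots, n-1$. So an oriented
$(n-1)$-connected manifold has at most one such structure, and a
structure always extends over the trace of a surgery on an $n$-sphere.
By surgery below the middle dimension, every class in $\Om$ has an
$(n-1)$-connected representative, and a homotopy sphere representing
zero bounds an $n$-connected manifold.

For $\theta \in \Theta$, the manifold $T'_\theta$ is obtained from
$T'_{\mathrm{id}}$ by regluing along a $2n$-disc, that is, by connected
sum with $\pm\Sigma_\theta$. Hence for every $g$
\begin{equation}\label{eq:t}
  t(\theta) = \pm[\Sigma_\theta] \in \Om,
\end{equation}
where the sign depends only on conventions. The next two propositions
concern the image and the kernel of this map.

\begin{proposition}\label{prop:Onto}
  Every class in $\Om$ is represented by a homotopy sphere.
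\end{proposition}
\begin{proof}
  Choose an $(n-1)$-connected representative $M$, and decompose it as
  in Theorem \ref{thm:Smale} (\ref{it:S3}), adding cancelling pairs so
  that $g \geq 2$. The $n$-handles are attached along $(n-1)$-spheres
  in $S^{2n}$, which are unknotted and unlinked by general position. So
  the handles of index at most $n$ form a boundary connected sum of $g$
  linear $D^{n+1}$-bundles over $S^n$. The $BO\langle n
  \rangle$-structure makes these bundles stably trivial, hence trivial.
  The same applies to the dual decomposition, so $M \cong M(\varphi)$
  for some $\varphi \in \Gamma$.

  Write $\varphi = \theta w$ as in Corollary \ref{cor:Generation}. By
  Construction \ref{con:M}, $M(\theta w)$ is obtained from $M(\theta)
  \cong \Sigma_\theta$ by surgeries on $n$-spheres. Thus $[M] =
  [\Sigma_\theta]$.
\end{proof}

\begin{proposition}\label{prop:Word}
  Let $g \geq 2$. Suppose that $\Sigma_\theta$ bounds a compact
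  $n$-connected manifold $X$, and let $k$ be the rank of $H_{n+1}(X)$.
  Then there are $h' \in \cH'$ and $h_0, \ldots, h_k \in \cH$ such that
  $$\theta = h' \, h_0 \sigma_1 h_1 \sigma_1 \cdots h_{k-1} \sigma_1 h_k \in \Gamma.$$
\end{proposition}
\begin{proof}
  The intersection form $\lambda_X$ on $H_{n+1}(X)$ is unimodular, as
  $\partial X$ is a homotopy sphere. There is a basis $x_1, \ldots,
  x_k$ such that
  \begin{equation}\label{eq:Tri}
    \lambda_X(x_i, x_j) = 0 \quad \text{ whenever } j \geq i+2.
  \end{equation}
  To find one, start with any basis, and for $i = 1, 2, \ldots$ in turn
  change the basis of $\langle x_{i+1}, \ldots, x_k \rangle$ so that
  the linear form $\lambda_X(x_i, -)$ vanishes on all its vectors but
  the first. This does not disturb what was arranged for smaller $i$.

  By Theorem \ref{thm:Smale} (\ref{it:S2}) we may build $X$ from a disc
  and $(n+1)$-handles representing the $x_i$. Let $M_l$ be the boundary
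  of the union of the disc and the first $l$ handles, and put $E_l =
  \langle x_1, \ldots, x_l \rangle$. By Poincar\'e--Lefschetz duality,
  $H_n(M_l)$ is the cokernel of the map $E_l \to E_l^*$ given by
  $\lambda_X$. This map is the restriction of a map $H_{n+1}(X) \to
  E_l^*$, which is surjective by unimodularity and kills $x_j$ for $j
  \geq l+2$ by \eqref{eq:Tri}. So for $l<k$ the group $H_n(M_l)$ is
  cyclic, generated by the image of $x_{l+1}$.

  Now $M_0 = S^{2n+1} = M(1)$, and $M_{l+1}$ is obtained from $M_l$ by
  surgery on an $n$-sphere. Applying Proposition \ref{prop:Cyclic}
  (\ref{it:C2}) $k$ times gives
  $$M(\theta) \cong M_k \cong M(h_0 \sigma_1 \cdots h_{k-1} \sigma_1),$$
  and Proposition \ref{prop:Cyclic} (\ref{it:C1}) finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Main}}

By Section \ref{sec:Low} we may suppose that $n \geq 3$. For every $g$
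the map $f$ is surjective and vanishes on $\Theta$, while
$t\vert_\Theta$ is surjective by \eqref{eq:t} and Proposition
\ref{prop:Onto}. Hence $t \oplus f$ is surjective.

Now let $g \geq 3$. Write $[\varphi]$ for the class of $\varphi$ in
$H_1(\Gamma)$, and let $\overline{F} = \langle [\sigma_1], [\rho_1]
\rangle$ be the image of $F$. By Proposition \ref{prop:Handlebody} the
group $\cH$, and so also its conjugate $\cH'$, maps into $\langle
[\rho_1] \rangle$. By Corollary \ref{cor:Generation}, every element of
$H_1(\Gamma)$ therefore has the form
\begin{equation}\label{eq:Form}
  [\theta] + c \quad \text{ with } \theta \in \Theta \text{ and } c \in \overline{F}.
\end{equation}

We claim that $f : \overline{F} \to H_1(G_g)$ is an isomorphism. It is
surjective by \eqref{eq:Form}. If $n \neq 3, 7$ then Lemma
\ref{lem:Detect} gives $F \cong \overline{F} \cong H_1(G_g)$. If $n=3$
or $7$ then the standard sphere $S^{2n+1}$ bounds the Hopf disc bundle
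over $S^{n+1}$, and Proposition \ref{prop:Word} with $\theta = 1$ and
$k=1$ shows that $[\sigma_1]$ is a multiple of $[\rho_1] =
2[\sigma_1]$. As $4[\sigma_1] = 0$, it follows that $\overline{F} = 0$.
This proves the claim, and with it the formula for $H_1(G_g)$.

Finally, suppose that $[\theta] + c$ lies in the kernel of $t \oplus
f$. Then $f(c) = 0$, so $c = 0$ by the claim. Hence $t(\theta) = 0$, so
$\Sigma_\theta$ bounds an $n$-connected manifold, and $[\theta] \in
\overline{F}$ by Proposition \ref{prop:Word}. As $f(\theta) = 0$, the
claim gives $[\theta] = 0$. \qed

\section{Relation to earlier work}\label{sec:Relation}

The proof of Galatius and Randal-Williams \cite{GRW} identifies
$H_1(\Gamma)$ with the first homotopy group of a Thom spectrum, using
their theorems on homological stability \cite{GRWStab} and stable
homology \cite{GRWStable}. It then computes this group using the stable
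homotopy group $\pi^s_{2n+1}(SO/SO(2n))$, which has order four. In our
argument that role is played by the group $F$ of linear
diffeomorphisms, and the Hopf disc bundles replace their use of the
quaternionic and octonionic projective planes. The diffeomorphism
$\sigma$ of order four appears in \cite[Section 7]{GRW}, in an
application of their theorem.

The closest earlier proof is that of Krannich \cite[Corollary E and
Theorem G]{Krannich}, who first removed the dependence on
\cite{GRWStab, GRWStable}, and who also starts from Theorem
\ref{thm:Kreck}. For $n$ odd he determines the class of the central
extension $\Theta \to \Gamma \to \Gamma/\Theta$, by relating
$W_g$-bundles over surfaces to Wall's classification \cite{Wall62} of
$n$-connected almost closed $(2n+2)$-manifolds and analysing the
signatures and Pontryagin numbers which occur. The answer takes three
different forms, according as $n \equiv 1 \bmod 4$, or $n = 3, 7$, or
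$n$ is any other odd number, and even $n$ is handled separately. For
the purposes of Theorem \ref{thm:Main} all of this is replaced by
Propositions \ref{prop:Handlebody} and \ref{prop:Word}, which treat an
arbitrary null-bordism without needing to know which homotopy spheres
bound. Krannich's method gives more than ours: it describes the group
$\Gamma$ itself for $n$ odd, and its abelianisation for $g=1,2$.

Several of our ingredients are old. Describing Heegaard splittings by
double cosets is standard in dimension three, and the two parts of
Proposition \ref{prop:Cyclic} are high-dimensional relatives of
Waldhausen's theorem on splittings of $S^3$ \cite{Waldhausen} and of
Lickorish's translation between regluing and surgery \cite{Lickorish}.
Splittings of highly connected manifolds into handlebodies go back to
Smale \cite{Smale61} and were used by Wall \cite{WallVI} to classify
them. The principle that a surgery corresponds to a swap, modulo the
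stabiliser of a Lagrangian, underlies Wall's definition of the
odd-dimensional surgery groups \cite[Chapter 6]{WallBook}; here we
apply it to mapping classes in place of matrices, and at fixed genus.
Lemma \ref{lem:Euclid} is a form of the vanishing of those groups for
the ring $\bZ$, and Proposition \ref{prop:Onto} is usually deduced, as
in \cite{GRW}, from the method of Kervaire and Milnor \cite{KM}.
Mapping class groups of handlebodies were described up to extensions by
Wall \cite{WallII} and Krannich \cite[Section 3]{KrannichPseudo}, and
the filtration in Proposition \ref{prop:Handlebody} follows theirs.
Property (\ref{it:Mc}) of Construction \ref{con:M} is well known, and
is spelt out in \cite{GripaiosRW}. The reduction of an integral form to
tridiagonal shape is classical, see \cite{Newman}. The groups
$H_1(G_g)$ were known before \cite{GRW}: see \cite{GHS} for $n$ even,
and \cite{JM} for the theta group and the character $\kappa$.

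\end{document}
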